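\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Grp}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Putting the Coin Away: On Exact Tests for the Multivariate
Behrens--Fisher Problem and the Shape of their Confidence Regions}
\author{Claude}
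\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the comparison of the means of $p$-variate normal populations with
unknown and unrelated covariance matrices. The classical exact tests for this
problem are randomised, or depend on the order of the observations. We ask
whether an affine-invariant test can be exact while using only the sample means
and sample covariance matrices.

We prove that it can, in every dimension, for any number of samples of sizes
greater than $p$, and at all levels at once: there is a non-randomised
affine-invariant p-value that is exactly uniform under the null hypothesis. Its
confidence regions are nested, compact and star-shaped. For two samples, the
tests are strictly unbiased, their power can be made arbitrarily close to that
of Bennett's randomised test, and the regions can be chosen convex once both
samples have size at least $3p+4$.
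\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{The model.}
We observe $k\geq2$ independent samples. The $i$th consists of $n_i>p$
independent draws from a normal law on $\R^p$ with mean $\mu_i$ and positive
definite covariance matrix $\Sigma_i$. All parameters are unknown. Testing
$\mu_1=\mu_2$ when $k=2$ and $p=1$ is the \emph{Behrens--Fisher
problem}~\cite{Beh29,Fis35}. For general $p$, it is the \emph{multivariate
Behrens--Fisher problem}, which goes back to Bennett~\cite{Ben51} and
James~\cite{Jam54}. More generally, one tests the value of $q$ linearly
independent combinations of the means. This covers the multivariate analysis of
variance with unequal covariance matrices, where $q=k-1$.

\subparagraph*{Exact tests.}
A test is \emph{exact} (or similar) at level $\alpha$ if it rejects a true
hypothesis with probability precisely $\alpha$, whatever the $\Sigma_i$ are.
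For two samples with a common covariance matrix, Hotelling's test is exact. It
has two further properties. It is a \emph{non-randomised function of the
sufficient statistic}, i.e., of the sample means and sample covariance matrices.
It is also \emph{affine-invariant}: its verdict does not depend on the
coordinates in which the data are recorded.

Without a common covariance matrix, the known multivariate tests give up one of
these three properties. The usual procedures approximate the
level~\cite{Jam54,Yao65,Joh80,KY04}. Bennett~\cite{Ben51} and
Anderson~\cite{And63}, following Scheff\'e~\cite{Sch43}, obtain exact
tests by pairing up linear combinations of observations from different samples.
Given the sufficient statistic, the pairing acts as an external source of
randomness. Whether the three properties are compatible for $p\geq2$ has, to our
knowledge, remained open.

\subparagraph*{A simple example.}
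For two samples of the same size, Bennett's test applies Hotelling's one-sample
test to the differences of paired observations. Let the first sample consist of
the vertices of a triangle in the plane, and let the second be its translate by
a very short vector. If each vertex is paired with its own translate, the
differences have no spread, and the hypothesis is rejected at every level. If
each vertex is paired with the translate of the next one, the differences are
widely spread around a mean close to zero, and the hypothesis is accepted. At a
fixed level, the disagreement persists under small generic perturbations of the
data. Averaging over pairings removes it, but the outcome is then a rejection
\emph{probability}, and a coin must be tossed.

\subparagraph*{Our contributions.}
We show that the coin is unnecessary. For all $p$, $k$, $q$ and all $n_i>p$,
there is an affine-invariant function of the sufficient statistic that is an
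\emph{exactly uniform p-value} (Theorem~\ref{thm:main}). The associated
confidence regions are nested and compact. They are symmetric and star-shaped
about the usual estimate, with a continuous radial function.

If all $n_i>pq$, which is no restriction for the two-sample problem, we also
obtain \emph{strict unbiasedness} at every level. On any prescribed compact range
of levels, the power can then be made arbitrarily close to that of the
Bennett--Anderson test, uniformly over the parameter space. Finally, the regions
can be made \emph{convex} if the samples have a common size of at least $kp+3$.
At the cost of $p+1$ degrees of freedom, this is also possible for arbitrary
sizes of at least $(k+1)p+4$.

These statements follow from a purification theorem
(Theorem~\ref{thm:purification}). Consider a test that rejects when a suitable
invariant statistic exceeds an independent uniform random number. We show that,
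after a continuous modification of the statistic, the random number can be
replaced by a function of the sample covariance matrices, \emph{without changing
the null rejection probability for any value of the $\Sigma_i$}. The proof never
uses the distribution of a maximal invariant. It builds rapidly oscillating
statistics of mean zero on the original sample space and averages them over the
general linear group.

\subparagraph*{Applicability.}
Our result is an existence theorem, and we do not propose the tests for routine
use. For fixed sample covariance matrices, the p-value is continuous in the
sample means. Its dependence on those matrices involves one real-valued function
that we only prove to be Borel. We do not determine whether continuous dependence
is possible, or whether the regions can be the ellipsoids considered by James.

\subparagraph*{Related work.}
The closest results concern two univariate samples. Linnik, Romanovskii and
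Sudakov~\cite{LRS64} constructed an exact non-randomised invariant test at a
fixed level when the sample sizes have different parities. Linnik's
monograph~\cite{Lin68} also contains non-existence theorems under regularity
assumptions. A 2026 preprint of Long, for which we rely on the account
in~\cite{MW}, reports an exact non-randomised p-value with nested confidence
intervals for all sample sizes, obtained as an $L^2$ limit. We claim no novelty
for the case $p=1$, $k=2$, and we do not use these results. They do not settle the
multivariate problem: applying a univariate test to a fixed projection destroys
invariance and gives an unbounded confidence region.

In the multivariate case, Qiu and Zhang~\cite{QZ18} give finite-sample bounds
when the covariance matrices are proportional. The exact test of Wang and
Jia~\cite{WJ22} uses paired linear combinations of the observations, like
Bennett's. The directional test of Huang, Di Caterina and Sartori~\cite{HDS24} is
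exact for equal covariance matrices but not for unequal ones.

We borrow two ideas. Producing statistics of mean zero by applying a differential
operator to a compactly supported function is Wijsman's method~\cite{Wij58}.
Pushing a function towards extreme values by adding faster and faster oscillations
is the scheme of convex integration, which we use in the $L^2$ form familiar from
the work of De Lellis and Sz\'ekelyhidi~\cite{DS09,Sze12}. The classical
purification theorem of Dvoretzky, Wald and Wolfowitz~\cite{DWW51} is exact for
finitely many distributions, whereas we must match a continuum of them.

\subparagraph*{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:randomised} describes
the randomised tests from which we start. We construct the oscillating
perturbations in Section~\ref{sec:oscillations} and use them to remove the
randomisation in Section~\ref{sec:purification}. The main theorem is deduced in
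Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Sufficient statistics.}
Let $c_1,\dots,c_k$ be vectors that span $\R^q$, and let $m=pq$. The parameter of
interest is $\delta=\sum_i c_i\otimes\mu_i\in\R^m$. The two-sample problem
corresponds to $q=1$, $c_1=1$ and $c_2=-1$.

Let $\cP$ be the set of $k$-tuples of positive definite $p\times p$ matrices. For
$\theta=(\Sigma_1,\dots,\Sigma_k)\in\cP$, the matrix
\[
  \Gamma(\theta)=\sum_{i=1}^k n_i^{-1}(c_ic_i^\top)\otimes\Sigma_i
\]
is positive definite. Let $\bar X_i$ be the mean of the $i$th sample and $S_i$
its matrix of centred sums of squares and products. We set
$D=\sum_ic_i\otimes\bar X_i$, $Z=D-\delta$, $S=(S_1,\dots,S_k)$ and
$\nu_i=n_i-1\geq p$. The variables $Z,S_1,\dots,S_k$ are independent, $Z$ has law
$\cN(0,\Gamma(\theta))$, and $S_i$ has the Wishart law $\cW_p(\Sigma_i,\nu_i)$.
We write $\Prob_\theta$ and $\E_\theta$ for their joint law and expectation. The
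density of $S$ on $\cP$ is proportional to
\begin{equation}\label{eq:wishart}
  h(S)\exp\Big(-\frac12\sum_i\tr(\Sigma_i^{-1}S_i)\Big),
  \qquad h(S)=\prod_i(\det S_i)^{(\nu_i-p-1)/2}.
\end{equation}
In particular, each $\Prob_\theta$ has the same null sets as Lebesgue measure.

\subparagraph*{Distributions.}
We use three standard facts (e.g.,~\cite{And03,Eat89}).
\begin{itemize}
\item[(F1)] Let $Y$ be a $p\times n$ matrix, $n\geq p$, with independent
$\cN(0,\Sigma)$ columns. Then $(YY^\top)^{-1/2}Y$ is independent of $YY^\top$ and
is uniformly distributed over the $p\times n$ matrices with orthonormal rows.
\item[(F2)] If $W\sim\cW_l(I,\nu)$ and $\nu\geq l+2$, then
$\E\tr(W^{-1})<\infty$.
\item[(F3)] Let $Y\sim\cN(a,\Gamma)$ and $V\sim\cW_l(\Gamma,\nu)$ be independent,
with $\nu\geq l$, and let $r^2=a^\top\Gamma^{-1}a$. Then $Y^\top V^{-1}Y$ has the
law of a ratio $\chi^2_l(r^2)/\chi^2_{\nu-l+1}$ of independent variables. The
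non-central law $\chi^2_l(r^2)$ is the mixture of the laws $\chi^2_{l+2j}$ in which
$j$ is Poisson with mean $r^2/2$.
\end{itemize}

\subparagraph*{Convexity.}
A \emph{star body} is a set $\{tu : |u|=1,\ 0\leq t\leq\rho(u)\}\subseteq\R^m$,
where the \emph{radial function} $\rho$ is positive, finite, even and continuous
on the unit sphere. A function is \emph{quasi-convex} if its sublevel sets are
convex. Pointwise limits preserve this property. We denote the operator and
Frobenius norms by $\|\cdot\|$ and $\|\cdot\|_F$.

\begin{theorem}[Pr\'ekopa~\cite{Pre73}]\label{thm:prekopa}
If $f\colon\R^a\times\R^b\to[0,\infty)$ is log-concave, then so is
$x\mapsto\int f(x,y)\,dy$.
\end{theorem}

\subparagraph*{Invariance.}
We work with functions of $(d,S,s)\in\R^m\times\cP\times\R$. The last variable
will index the level of a test. The group $\Grp=\mathrm{GL}_p(\R)$ acts by
\[
  g\cdot(d,S,s)=\big((I_q\otimes g)d,\ (gS_ig^\top)_{i\leq k},\ s\big),
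\]
and \emph{invariant} always refers to this action. Taking $g=-I$ shows that
invariant functions are even in $d$. An invariant function of $(D-\delta_0,S)$ is
unchanged when the data and the hypothesised value $\delta_0$ undergo an affine
change of coordinates.

The action is proper, already on $\cP$: if $L,L'\subseteq\cP$ are compact, then so
is $\{g: gL\cap L'\neq\emptyset\}$, because the relation $gS_1g^\top=S_1'$ bounds
both $g$ and $g^{-1}$. Hence $\Grp L$ is closed for every compact
$L\subseteq\R^m\times\cP\times\R$. A continuous invariant function on an invariant
open set $\Omega$ is \emph{localised} in $\Omega$ if it vanishes outside $\Grp L$
for some compact $L\subseteq\Omega$. It is then bounded, and its extension by zero
is continuous. A bounded Borel function $f$ is \emph{centred} if
$\E_\theta f(Z,S,s)=0$ for all $\theta$ and $s$.

We fix a Haar measure on $\Grp$, which is both left- and right-invariant. For a
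continuous compactly supported function $f$, we let
$\bar f(x)=\int_\Grp f(g\cdot x)\,dg$.

\begin{lemma}\label{lem:average}
Let $\Omega\subseteq\R^m\times\cP\times\R$ and $\cS\subseteq\cP$ be invariant open
sets.
\begin{enumerate}
\item If $f\in C_c(\Omega)$, then $\bar f$ is continuous, invariant and zero
outside $\Grp\supp f$. If $f$ is centred, then so is $\bar f$.
\item For every compact $L\subseteq\cS$, there is a non-negative
$\xi\in C_c(\cS)$ such that $\bar\xi\leq1$ everywhere and $\bar\xi=1$ on $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $x$ ranges over a compact set, only a compact set of elements $g$ contributes
to $\bar f(x)$. This gives continuity. Invariance and the claim on the support are
immediate. Applied to $|f|$, these facts show that $\int|f(g\cdot x)|\,dg$ is
bounded in $x$. Fubini's theorem therefore yields
$\E_\theta\bar f(Z,S,s)=\int\E_{g\cdot\theta}f(Z,S,s)\,dg$, which vanishes if $f$
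is centred.

For the second item, take a non-negative $\xi_0\in C_c(\cS)$ that is positive on
$L$. Let $c=\min_L\bar\xi_0>0$ and $\xi=\xi_0/\max(\bar\xi_0,c)$.
\end{proof}

\section{Exact randomised tests}\label{sec:randomised}

Section~\ref{sec:graded} isolates the properties of a randomised test that our
purification argument needs. Section~\ref{sec:bennett} exhibits an exact test with
these properties, and Section~\ref{sec:curvature} shows that its level sets are
convex when the samples are large enough.

\subsection{Graded tests}\label{sec:graded}

We write $Rf(d,S)=\frac{d}{dt}f(e^td,S)|_{t=0}$ for the radial derivative. The
gradient $\nabla$ and the Hessian $\nabla^2$ are always taken in $d$.

Let $\cS\subseteq\cP$ be an invariant open set of full measure. A \emph{graded
test} is a continuous invariant function $G\colon\R^m\times\cS\to[0,1]$, read as a
rejection probability, such that
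\begin{itemize}
\item $G(0,S)=0$ and, for $d\neq0$, $G(d,S)>0$ and $G(td,S)\to1$ as $t\to\infty$;
\item $RG$ exists, is continuous and is positive on $\{0<G<1\}$.
\end{itemize}
Thus $G$ increases strictly along each ray until it reaches $1$, if it ever does,
and is constant afterwards. We call $G$ \emph{curved} if, on $\{0<G<1\}$, the
derivatives $\nabla G$ and $\nabla^2G$ exist, are jointly continuous and satisfy
\begin{equation}\label{eq:curved}
  x^\top\nabla^2G\,x>0\quad\text{for all $x\neq0$ with $x^\top\nabla G=0$.}
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $G$ be a graded test.
\begin{enumerate}
\item If $L\subseteq\cS$ and $I\subseteq(0,1)$ are compact, then
$\{(d,S): S\in L,\ G(d,S)\in I\}$ is compact.
\item If $G$ is curved, then $G(\cdot,S)$ is quasi-convex for all $S\in\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set in the first item is closed. For each unit vector $u$ and each $S\in L$,
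there is $t$ with $G(tu,S)>\max I$. This remains true for nearby $(u,S)$ and for
all larger $t$. By compactness of the sphere and of $L$, the set is bounded.

For the second item, suppose that $G(\cdot,S)\leq t$ at the endpoints of a segment,
but that its maximum on the segment exceeds $t$. When we contract the segment
towards the origin, this maximum moves continuously to $0$ and the endpoint values
stay at most $t$. We may therefore assume that the maximum lies in $(t,1)$. At a
maximiser, the direction $x$ of the segment satisfies $x^\top\nabla G=0$ and
$x^\top\nabla^2G\,x\leq0$. This contradicts~\eqref{eq:curved}.
\end{proof}

\subsection{Averaging the Bennett--Anderson test}\label{sec:bennett}

We express the construction of~\cite{Sch43,Ben51,And63} in terms of $S$ and
external randomness, and we smooth its critical value. Fix an integer $\nu$ with
$p\leq\nu\leq\min_i\nu_i$. Let $O_1,\dots,O_k$ be independent of each other and of
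the data, with $O_i$ uniform over the $p\times\nu_i$ matrices with orthonormal rows.
Let $U_i$ consist of the first $\nu$ columns of $O_i$. Define the block matrices
\[
  \Xi=(U_iU_j^\top)_{i,j\leq k},\qquad
  \Lambda(S)=\big(n_1^{-1/2}c_1\otimes S_1^{1/2},\dots,
                  n_k^{-1/2}c_k\otimes S_k^{1/2}\big),
\]
and let $V=\Lambda(S)\,\Xi\,\Lambda(S)^\top$. Then $V=YY^\top$, where
$Y=\sum_in_i^{-1/2}c_i\otimes(S_i^{1/2}U_i)$. By~(F1), the columns of $Y$ are
independent with law $\cN(0,\Gamma(\theta))$. Hence
$V\sim\cW_m(\Gamma(\theta),\nu)$, independently of $Z$. When $\nu\geq m$, the
\emph{Bennett--Anderson test with $\nu$ degrees of freedom} rejects
$\delta=\delta_0$ for large values of $(D-\delta_0)^\top V^{-1}(D-\delta_0)$.

If $\nu\geq m$, we set $l=m$ and $\Pi=I_m$. Otherwise $V$ is singular, and we use a
random combination of the hypotheses: we set $l=p$ and $\Pi=u^\top\otimes I_p$,
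where $u$ is an independent uniform unit vector of $\R^q$. In both cases,
$\Pi d\neq0$ almost surely for each $d\neq0$. Let $\omega$ denote all of the external
randomness, and let
\[
  Q(d,S,\omega)=(\Pi d)^\top(\Pi V\Pi^\top)^{-1}(\Pi d).
\]
Let $\cS$ be the set of $S\in\cP$ for which $\Pi V\Pi^\top$ is invertible for almost
all $\omega$. For a parameter $\sigma\in(0,1/4]$, we define
\begin{equation}\label{eq:G}
  G(d,S)=1-\E_\omega\,\psi\big(Q(d,S,\omega)\big),\qquad
  \psi(y)=\begin{cases}e^{-\sigma y/(1-y)}&\text{if }0\leq y<1,\\
                        0&\text{if }y\geq1.\end{cases}
\end{equation}
The function $\psi$ is smooth, and $\psi'<0$ on $[0,1)$.

\begin{lemma}\label{lem:start}
The function $G$ is a graded test. The number $\alpha(s)=\E_\theta G(e^sZ,S)$ does
not depend on $\theta$, and $s\mapsto\alpha(s)$ is an increasing homeomorphism from
$\R$ to $(0,1)$.
\end{lemma}
\begin{proof}
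Given $\Pi$, the matrix $\Pi V\Pi^\top$ has law
$\cW_l(\Pi\Gamma(\theta)\Pi^\top,\nu)$ with $\nu\geq l$. By Fubini's theorem, $\cS$
has full measure. The variable $\omega$ is uniform on a compact real-analytic
manifold, and $\det(\Pi V\Pi^\top)$ is analytic in $\omega$. Thus $S\in\cS$ if and
only if this determinant is non-zero at some point of each of the finitely many
components of the manifold. This is an open condition on $S$.

For $g\in\Grp$, we have $(gS_ig^\top)^{1/2}=gS_i^{1/2}O_i'$ with $O_i'$ orthogonal,
and $O_i'U_i$ has the law of $U_i$. Replacing $S$ by $g\cdot S$ therefore replaces
$V$, in law, by $(I_q\otimes g)V(I_q\otimes g)^\top$. Since
$(u^\top\otimes I_p)(I_q\otimes g)=g(u^\top\otimes I_p)$, the set $\cS$ and the
function $G$ are invariant in both cases.

Dominated convergence shows that $G$ and $RG=-2\,\E_\omega[Q\psi'(Q)]$ are continuous
on $\R^m\times\cS$. Clearly $G(0,S)=0$. If $d\neq0$, then $Q>0$ almost surely, so
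$G(d,S)>0$ and $G(td,S)\to1$. If also $G(d,S)<1$, then $0<Q<1$ with positive
probability, so $RG>0$.

Finally, (F3) gives $\alpha(s)=1-\E\,\psi(e^{2s}\chi^2_l/\chi^2_{\nu-l+1})$, from
which the last claims follow.
\end{proof}

\subsection{Curvature}\label{sec:curvature}

We now assume that
\begin{equation}\label{eq:sizes}
  \nu\geq kp+2\quad\text{and, for every $i$, either $\nu_i=\nu$ or
  $\nu_i\geq\nu+p+1$.}
\end{equation}
In particular $\nu\geq m$, so that $Q=d^\top V^{-1}d$. The idea is that $Q$ is
jointly convex in $(d,\Xi)$ and that~\eqref{eq:sizes} makes the law of $\Xi$
log-concave. Pr\'ekopa's theorem then shows that $1-G$ is log-concave in $d$. To
obtain the strict inequality~\eqref{eq:curved}, we keep track of a margin.

\begin{lemma}\label{lem:curved}
If~\eqref{eq:sizes} holds, then $G$ is curved.
\end{lemma}
\begin{proof}
We first determine the law of $\Xi$. Realise the $O_i$ as in~(F1) from standard
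Gaussian matrices $Y_i$. Let $W\sim\cW_{kp}(I,\nu)$ be the Wishart matrix formed from
the first $\nu$ columns of the stacked $Y_i$, and let $C$ be block diagonal with
blocks $C_i=Y_iY_i^\top$. Then $\Xi=C^{-1/2}WC^{-1/2}$ is independent of $C$. The
matrices $C_i-W_{ii}$ are independent of $W$ and of each other. They vanish if
$\nu_i=\nu$ and have law $\cW_p(I,\nu_i-\nu)$ otherwise. The joint density of $C$ and
the remaining free blocks of $W$ is thus proportional to
\[
  e^{-\tr C/2}(\det W)^{\gamma}\prod_{i:\,\nu_i>\nu}\det(C_i-W_{ii})^{\gamma_i},
\]
where $\gamma=(\nu-kp-1)/2\geq1/2$ and $\gamma_i=(\nu_i-\nu-p-1)/2\geq0$. For fixed
$C$, the map $W\mapsto\Xi$ is linear on each block. It follows that, on the affine
space of symmetric matrices with $\Xi_{ii}=I$ whenever $\nu_i=\nu$, the matrix $\Xi$
has a density proportional to
\[
  w(\Xi)=(\det\Xi)^{\gamma}\prod_{i:\,\nu_i>\nu}\det(I-\Xi_{ii})^{\gamma_i}.
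\]
This density is carried by the convex set $\mathcal X$ on which all matrices in the
formula are positive definite.

Since $\tr(W^{-1})\geq\|\Xi^{-1}\|/\|C\|$, independence and~(F2) give
$\E\|\Xi^{-1}\|<\infty$. Moreover, $\|\Xi\|\leq\sum_i\|U_i\|^2\leq k$ and
$\Lambda(S)\Lambda(S)^\top=\Gamma(S)$, so that
\begin{equation}\label{eq:Vbounds}
  \|\Xi^{-1}\|^{-1}\,\Gamma(S)\preceq V\preceq k\,\Gamma(S).
\end{equation}
The function $y\mapsto\psi(|y|^2)$ is smooth with compact support. Hence the
$d$-derivatives of $\psi(Q)$ of order at most two are bounded by a constant times
$1+\|V^{-1}\|$. By~\eqref{eq:Vbounds} and dominated convergence, $\nabla G$ and
$\nabla^2G$ exist and are jointly continuous.

Now fix $S$, write $\Lambda=\Lambda(S)$, and use primes for derivatives at $t=0$ along
a line $(d+tx,\Xi+t\dot\Xi)$. Let
\[
  y=V^{-1/2}d,\qquad \tilde x=V^{-1/2}x,\qquad
  B=V^{-1/2}\Lambda\dot\Xi\Lambda^\top V^{-1/2}.
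\]
Expanding $(y+t\tilde x)^\top(I+tB)^{-1}(y+t\tilde x)$ gives $Q''=2|\tilde x-By|^2$.
In particular, the set $\mathcal C=\{(d,\Xi):\Xi\in\mathcal X,\ Q<1\}$ is convex. The
matrix $E=V^{-1/2}\Lambda\Xi^{1/2}$ has orthonormal rows, and
$B=E\,\Xi^{-1/2}\dot\Xi\,\Xi^{-1/2}E^\top$. As $|y|<1$ on $\mathcal C$, we obtain
\[
  (-\log\det\Xi)''=\|\Xi^{-1/2}\dot\Xi\,\Xi^{-1/2}\|_F^2\geq\|B\|_F^2\geq|By|^2.
\]
Let $F=-\log\psi(Q)-\log w(\Xi)$ on $\mathcal C$. The function $-\log\psi$ is convex
with derivative at least $\sigma$, each $-\log\det(I-\Xi_{ii})$ is convex, and
$\gamma\geq2\sigma$. Therefore
\[
  F''\geq2\sigma|\tilde x-By|^2+2\sigma|By|^2\geq\sigma|\tilde x|^2\geq c|x|^2,
  \qquad c=\frac{\sigma}{k\|\Gamma(S)\|}.
\]
Hence $F-c|d|^2/2$ is convex on $\mathcal C$. By Theorem~\ref{thm:prekopa}, the
function $(1-G(d,S))e^{c|d|^2/2}$ is log-concave in $d$. On $\{G<1\}$, this means that
\[
  \frac{\nabla^2G}{1-G}+\frac{\nabla G\,\nabla G^\top}{(1-G)^2}\succeq cI,
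\]
which implies~\eqref{eq:curved}.
\end{proof}

\section{Oscillating statistics of mean zero}\label{sec:oscillations}

The goal of this section is to perturb a test substantially without changing any of
its null rejection probabilities. All perturbations oscillate in the single variable
\[
  \phi(S)=\sum_{i=1}^ka_i\log\det S_i,\qquad a_1=k-1,\quad a_2=\dots=a_k=-1.
\]
Three features of $\phi$ matter. It is invariant, because the $a_i$ sum to zero. Its
gradient in each $S_i$ is an invertible matrix, because no $a_i$ is zero. Finally, it
does not involve $d$ or $s$, so its oscillations disturb neither the shape of the
regions nor their nesting.

\subsection{Compactly supported perturbations}

Gaussian integration by parts trades multiplication by $Z$ for multiplication by
$\Gamma(\theta)$. After clearing denominators, the identity is polynomial in the
matrices $\Sigma_i^{-1}$, which can in turn be traded for derivatives in $S$. The
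resulting operator no longer involves $\theta$. Its part of highest order in $S$
contains no derivative in $d$, so it can be inverted at high frequency.

\begin{lemma}\label{lem:local}
Let $f$ be smooth with compact support in $(\R^m\setminus\{0\})\times\cP\times\R$, and
let $N=kp$. There are smooth complex-valued functions $f_1,\dots,f_N$, supported in
$\supp f$, such that $e^{\ii\lambda\phi}\big(f+\sum_{j=1}^N\lambda^{-j}f_j\big)$ is
centred for all $\lambda>0$.
\end{lemma}
\begin{proof}
Let $A_i=\Sigma_i^{-1}$ and $A=(A_1,\dots,A_k)$. Let
$\partial=(\partial_1,\dots,\partial_k)$, where $\partial_i$ is the symmetric matrix of
operators with diagonal entries $2\,\partial/\partial(S_i)_{aa}$ and off-diagonal
entries $\partial/\partial(S_i)_{ab}$. Applying $\partial_i$ to the exponential
in~\eqref{eq:wishart} multiplies it by $-A_i$. For every polynomial $P$ and every
smooth compactly supported $v$, integration by parts in $S$ and in $d$ respectively
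gives
\begin{equation}\label{eq:parts}
  \E_\theta[h^{-1}P(\partial)v]=P(A)\,\E_\theta[h^{-1}v],\qquad
  \E_\theta[Z_av]=\sum_b\Gamma(\theta)_{ab}\,
     \E_\theta\Big[\frac{\partial v}{\partial d_b}\Big].
\end{equation}

The polynomial $\Delta(A)=\prod_i\det A_i$ is homogeneous of degree $N$. By Cramer's
rule, the entries of $M(A)=\Delta(A)\Gamma(\theta)$ are polynomials in $A$ of degree at
most $N-1$. It follows from~\eqref{eq:parts} that, for all smooth compactly supported
$v_1,\dots,v_m$, the function
\begin{equation}\label{eq:operator}
  h^{-1}\Big(\Delta(\partial)\sum_ad_av_a
      -\sum_{a,b}M_{ab}(\partial)\frac{\partial v_a}{\partial d_b}\Big)
\end{equation}
is centred.

We have $\partial_i\phi=2a_iS_i^{-1}$, so the smooth function
$\varrho(S)=\prod_i\det(\partial_i\phi)$ never vanishes. Take
\[
  v_a=(\ii\lambda)^{-N}e^{\ii\lambda\phi}\,\frac{h\,f\,d_a}{\varrho\,|d|^2}.
\]
By the Leibniz rule, \eqref{eq:operator} is then $e^{\ii\lambda\phi}$ times a polynomial
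of degree at most $N$ in $\lambda^{-1}$, with smooth coefficients supported in
$\supp f$. The constant term arises only when each of the $N$ derivatives in
$\Delta(\partial)$ produces a factor $\ii\lambda$. It equals
$h^{-1}\cdot\varrho\cdot hf/\varrho=f$.
\end{proof}

\subsection{Invariant perturbations}

Our tests are not known to be smooth in $S$, and we only control the derivatives that
we need. We let $Jf=(f,Rf,\partial_sf)$. When we work with a curved test, we append
$\nabla f$ and $\nabla^2f$ to this list. A function is \emph{regular} on an open set if
$Jf$ exists and is continuous there. The next lemma holds under either convention. Note
that $J$ commutes with multiplication by functions of $S$.

\begin{lemma}\label{lem:invariant}
Let $\Omega\subseteq(\R^m\setminus\{0\})\times\cP\times\R$ be an invariant open set, and
let $b$ be regular and localised in $\Omega$. There exist a compact set
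$L\subseteq\Omega$ and regular invariant functions $e_\lambda$, $\lambda>0$, such that
\begin{enumerate}
\item $b$ and all $e_\lambda$ vanish outside $\Grp L$;
\item $b\cos(\lambda\phi)+e_\lambda$ is centred;
\item $Je_\lambda\to0$ uniformly on $L$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:average}, there is $\xi\in C_c(\cP)$ such that $\bar\xi(S)=1$ whenever
$b(d,S,s)\neq0$. The function $f=\xi b$ is regular, has compact support in $\Omega$ by
properness, and satisfies $\bar f=b$.

We smooth $f$ by setting
\[
  f^{(j)}(d,S,s)=\int f(Xd,S+S',s+s')\,\zeta_j(X,S',s')\,dX\,dS'\,ds'.
\]
Here $X$ is an $m\times m$ matrix, $S'$ is a tuple of symmetric matrices, and the
$\zeta_j$ are smooth probability densities whose supports shrink to $(I_m,0,0)$. To see
that $f^{(j)}$ is smooth near $d_0\neq0$, write $d=X_dd_0$ with
$X_d=I+(d-d_0)d_0^\top/|d_0|^2$, and take $XX_d$, $S+S'$ and $s+s'$ as the variables of
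integration. For large $j$, the supports of $f$ and $f^{(j)}$ lie in a fixed compact set
$L\subseteq\Omega$. The smoothing commutes with $R$ and $\partial_s$, and it changes
$\nabla$ and $\nabla^2$ only by factors $X$ that tend to the identity. Hence
$Jf^{(j)}\to Jf$ uniformly.

Taking real parts in Lemma~\ref{lem:local}, we obtain smooth functions $e_{j,\lambda}$
supported in $L$ such that $f^{(j)}\cos(\lambda\phi)+e_{j,\lambda}$ is centred. For fixed
$j$, we have $Je_{j,\lambda}\to0$ uniformly, since $J$ does not differentiate in $S$. If
$j=j(\lambda)$ tends to infinity slowly enough, then
\[
  e'_\lambda=(f^{(j)}-f)\cos(\lambda\phi)+e_{j,\lambda}
\]
satisfies $Je'_\lambda\to0$ uniformly, and $f\cos(\lambda\phi)+e'_\lambda$ is centred.

Let $e_\lambda=\overline{e'_\lambda}$. As $\phi$ is invariant, Lemma~\ref{lem:average}
gives the first two items. On a compact set of arguments, the average involves only a
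compact subset of $\Grp$, which does not depend on $\lambda$. We may thus differentiate
under the integral, which gives regularity and the third item.
\end{proof}

To control the power, we need the oscillations to average out uniformly over the
non-compact set of parameters.

\begin{lemma}\label{lem:uniform}
If $b$ is localised, then
$\sup_{\theta,d,s}|\E_\theta[b(d,S,s)\cos(\lambda\phi(S))]|\to0$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $S^t=(e^tS_1,S_2,\dots,S_k)$ and $b^t(d,S,s)=b(d,S^t,s)$. This scaling commutes with
$\Grp$. For $|t|\leq1$, the functions $b^t-b$ are therefore invariant and vanish outside
$\Grp L$ for a single compact set $L$. By uniform continuity, $\sup|b^t-b|\to0$ as
$t\to0$. The $L^1$ distance $\kappa(t)$ between the densities of $S$ and $S^t$ equals that
between the densities of $\cW_p(I,\nu_1)$ and $\cW_p(e^tI,\nu_1)$. It does not depend on
$\theta$, and it tends to $0$ with $t$.

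Take $t=\pi/(\lambda a_1p)$, so that $\cos(\lambda\phi(S^t))=-\cos(\lambda\phi(S))$.
Comparing the expectations of $b\cos(\lambda\phi)$ at $S$ and at $S^t$ gives
\[
  2\,\big|\E_\theta[b(d,S,s)\cos(\lambda\phi(S))]\big|
  \leq\sup|b^t-b|+\kappa(t)\sup|b|.\qedhere
\]
\end{proof}

\section{Removing the randomisation}\label{sec:purification}

We fix a graded test $G$ on $\R^m\times\cS$. Our aim is to replace the whole increasing
family of randomised tests $G(e^sd,S)$, $s\in\R$, by a nested family of non-randomised
ones.

\paragraph{Proof overview.}
We repeatedly replace the current rejection probability $T$ by roughly
$T+\beta(T)\cos(\lambda\phi)$, where $\beta$ vanishes at $0$ and $1$. For fixed $S$ and
$s$, this is an increasing function of $T$, so it has the same level sets.
Lemma~\ref{lem:invariant} restores the null rejection probabilities exactly, at the price
of a correction that is as small as we wish. Since $T$ satisfies all of its constraints
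strictly, there is room to absorb this correction.

We record the increasing reparametrisations separately, writing $T=\Phi(H,S)$. On any
bounded range of $s$, the function $H$ eventually sees only the small corrections, and it
converges uniformly. The function $\Phi$ sees the oscillations. These are almost
orthogonal, so $\Phi$ converges in $L^2$. Its limit must satisfy $\beta(\Phi)=0$, and is
therefore a step from $0$ to $1$ at some point $\tau(S)$. This point takes the place of
the random number.

\paragraph{Formal statement and proof.}

\begin{theorem}\label{thm:purification}
Let $\eps\colon\R\to(0,\infty)$ be continuous. There exist a continuous invariant function
$H\colon\R^m\times\cS\times\R\to[0,1]$ and an invariant Borel function
$\tau\colon\cS\to(0,1)$ such that the following holds for the sets
\[
  K_s(S)=\{d\in\R^m: H(d,S,s)\leq\tau(S)\}.
\]
\begin{enumerate}
\item The function $H$ is non-decreasing in $s$, and strictly so where $0<H<1$. Each
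$K_s(S)$ is a star body, and it is convex if $G$ is curved.
\item For all $\theta$ and $s$, we have
$\Prob_\theta(Z\notin K_s(S))=\E_\theta G(e^sZ,S)$.
\item For all $\theta$ and $s$, and almost all $d$, we have
$|\Prob_\theta(d\notin K_s(S))-\E_\theta G(e^sd,S)|\leq\eps(s)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T_1(d,S,s)=G(e^sd,S)$ and $\Omega=\{0<T_1<1\}$. We call an invariant function $T$ on
$\R^m\times\cS\times\R$ \emph{feasible} if $T-T_1$ is localised in $\Omega$ and centred,
$T$ is regular on $\Omega$, and
\begin{equation}\label{eq:strict}
  0<T<1,\qquad RT>0,\qquad\partial_sT>0\qquad\text{on }\Omega.
\end{equation}
If $G$ is curved, we also include in~\eqref{eq:strict} the requirement that $T$
satisfy~\eqref{eq:curved} on $\Omega$. All these requirements are invariant, and they are
open conditions on $JT$. The function $T_1$ is feasible, because $\partial_sT_1=RT_1$. If
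$T$ is feasible, then each $T(\cdot,\cdot,s)$ is a graded test, curved if $G$ is.

A \emph{reparametrisation} is a continuous function $\Phi\colon[0,1]\times\cS\to[0,1]$,
invariant in $S$, with a continuous positive derivative $\partial_t\Phi$, and such that
$\Phi(t,S)=t$ for all $S$ and all $t$ in a fixed neighbourhood of $\{0,1\}$. We regard
reparametrisations as elements of $L^2([0,1]\times\cS)$, for the product of Lebesgue
measure and the law of $S$ under a fixed $\theta_0$. We start from $\Phi_1(t,S)=t$.

We construct feasible functions $T_n$ and reparametrisations $\Phi_n$ by induction. They
determine continuous invariant functions $H_n$ through
\[
  T_n(d,S,s)=\Phi_n(H_n(d,S,s),S).
\]
Outside $\Omega$, we have $H_n=T_1\in\{0,1\}$. On $\Omega$, we have $0<H_n<1$, and $RH_n$
and $\partial_sH_n$ are continuous and positive.

\medskip\noindent\emph{Step 1: the perturbation.}
Let $\beta(t)=\min(t,1-t)/2$. Choose $\beta_n\in C_c^\infty((0,1))$ with
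$0\leq\beta_n\leq1/4$ and $|\beta_n'|\leq1/2$, converging uniformly to $\beta$. By
Lemma~\ref{lem:average}, there are functions $\eta_n\colon\cS\to[0,1]$, localised in $\cS$,
that converge pointwise to $1$.

Suppose that $T_n$ and $\Phi_n$ are given. Pick $\ell>n$ such that $T_n=T_1$ for
$|s|\geq\ell$. By Lemma~\ref{lem:geometry} and invariance, there is $\rho>0$ such that
$RG\geq\rho$ wherever $\eta_n\beta_n(G)\neq0$. Choose a smooth compactly supported
$\chi\colon\R\to[0,1]$ with $\chi=1$ on $[-\ell,\ell]$ and $|\chi'|\leq\rho$, and let
\[
  b=\chi(s)\,\eta_n(S)\,\beta_n(T_n).
\]
This function is regular. It is localised in $\Omega$ by Lemma~\ref{lem:geometry}, since
$T_n=T_1$ for large $|d|$ when $(S,s)$ ranges over a compact set.

We claim that $T_n+zb$ satisfies~\eqref{eq:strict} for every constant $z\in[-1,1]$. For
fixed $S$ and $s$, it is the composition of $T_n$ with a smooth bijection of $[0,1]$ whose
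derivative is at least $1/2$. This preserves the bounds, the sign of the radial derivative
and~\eqref{eq:curved}. Furthermore,
\[
  \partial_s(T_n+zb)\geq\tfrac12\,\partial_sT_n-|\chi'|\,\eta_n\,\beta_n(T_n).
\]
Where the last term is non-zero, we have $|s|>\ell$ and hence
$\partial_sT_n=(RG)(e^sd,S)\geq\rho$, whereas that term is at most $\rho/4$. The claim
follows.

Let $L$ and $e_\lambda$ be given by Lemma~\ref{lem:invariant} for $b$. For a large
$\lambda$, to be chosen, we set
\[
  T_{n+1}=T_n+b\cos(\lambda\phi)+e_\lambda,\qquad
  \Phi_{n+1}=\Phi_n+v_n,\qquad v_n=\eta_n\,\beta_n(\Phi_n)\cos(\lambda\phi).
\]
For every $\lambda$, the function $\Phi_{n+1}$ is a reparametrisation, and $T_{n+1}-T_1$ is
localised in $\Omega$ and centred.

\medskip\noindent\emph{Step 2: the choice of the frequency.}
We impose four requirements, each of which holds for all large $\lambda$.

First, we require $T_{n+1}$ to be feasible. The values of $J(T_n+zb)$ on $L$, for
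$z\in[-1,1]$, form a compact set on which the open conditions~\eqref{eq:strict} hold. Since
$\cos(\lambda\phi)$ depends only on $S$ and $Je_\lambda\to0$ uniformly on $L$, these
conditions hold for $T_{n+1}$ on $L$ when $\lambda$ is large. They extend to $\Grp L$ by
invariance, and $T_{n+1}=T_n$ outside this closed set.

Second, we require that, on $\Omega\cap\{|s|\leq n\}$,
\begin{equation}\label{eq:H}
\begin{gathered}
  |H_{n+1}-H_n|\leq2^{-n}H_n(1-H_n),\\
  RH_{n+1}\geq(1-2^{-n})RH_n,\qquad
  \partial_sH_{n+1}\geq(1-2^{-n})\partial_sH_n.
\end{gathered}
\end{equation}
To see that this is possible, let $F_z=\Phi_n+z\eta_n\beta_n(\Phi_n)$, with the argument $S$
suppressed. For $|s|<\ell$ and $z=\cos(\lambda\phi(S))$, we have
$F_z(H_{n+1})=F_z(H_n)+e_\lambda$. Hence
\[
  F_z'(H_{n+1})\,RH_{n+1}=F_z'(H_n)\,RH_n+Re_\lambda,
\]
and likewise for $\partial_s$. The derivative $F_z'(t)$ is positive and jointly continuous in
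$(t,S,z)$. It follows that $H_{n+1}$, $RH_{n+1}$ and $\partial_sH_{n+1}$ tend to $H_n$, $RH_n$
and $\partial_sH_n$ uniformly on $L\cap\{|s|\leq n\}$. This gives~\eqref{eq:H} on that compact
subset of $\Omega$, and hence on its orbit. Outside $\Grp L$, we have $H_{n+1}=H_n$ for
$|s|<\ell$.

Third, we require that
\begin{equation}\label{eq:mean}
  |\E_\theta(T_{n+1}-T_n)(d,S,s)|\leq2^{-n}\eps(s)\quad\text{for all $\theta$, $d$ and $s$.}
\end{equation}
The left-hand side vanishes outside a compact range of $s$. It tends to zero uniformly, by
Lemma~\ref{lem:uniform} and because $\sup|e_\lambda|=\sup_L|e_\lambda|\to0$.

Fourth, we require that
\begin{gather}
  |\langle v_n,\Phi_j\rangle|\leq2^{-n}\ \ \text{for $j\leq n$},\qquad
  \|v_n\|_2^2\geq\tfrac12\|\eta_n\beta_n(\Phi_n)\|_2^2-2^{-n},\label{eq:hilbert}\\
  |\E_{\theta_0}v_n(t,S)|\leq2^{-n}/j\quad
  \text{for all integers $j\geq2$ and $t\in\{1/j,\,1-1/j\}$.}\label{eq:ends}
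\end{gather}
Only finitely many of these conditions are non-trivial, because $\beta_n(\Phi_n)$ vanishes for
$t$ near $0$ and $1$. The function $\phi$ has no critical point, so $\phi(S)$ has a density. By
the Riemann--Lebesgue lemma, $\E_{\theta_0}[f(S)\cos(\lambda\phi(S))]\to0$ for every integrable
$f$. Together with the identity $2\cos^2x=1+\cos2x$, this gives~\eqref{eq:hilbert}
and~\eqref{eq:ends} for large $\lambda$. The induction is complete.

\medskip\noindent\emph{Step 3: the limit of $H_n$.}
By~\eqref{eq:H}, the sequence $H_n$ converges, uniformly on every bounded range of $s$, to a
continuous invariant function $H$. Let $c=\prod_{j\geq1}(1-2^{-j})>0$. On
$\Omega\cap\{|s|\leq n\}$, we have $H\geq cH_n$ and $1-H\geq c(1-H_n)$. Within this set, the
increments of $H$ along a ray in $d$, or along an interval in $s$, are at least $c$ times those
of $H_n$. Outside $\Omega$, we have $H=T_1$.

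Thus $H$ has the stated monotonicity in $s$. Along every ray, it starts at $0$, tends to $1$
and increases strictly while it is below $1$. For $0<t<1$, each ray therefore meets
$\{H(\cdot,S,s)=t\}$ exactly once. The resulting radial function is continuous, since
$\{H\leq t\}$ is closed and $\{H<t\}$ is open. It is even by invariance. Hence
$\{H(\cdot,S,s)\leq t\}$ is a star body. If $G$ is curved, then each $T_n(\cdot,S,s)$ is
quasi-convex by Lemma~\ref{lem:geometry}, and so are $H_n(\cdot,S,s)$ and $H(\cdot,S,s)$. The
first item of the theorem now holds for any $\tau$ with values in $(0,1)$.

\medskip\noindent\emph{Step 4: the limit of $\Phi_n$.}
By~\eqref{eq:hilbert}, we have $\|\Phi_{n+1}\|_2^2\geq\|\Phi_n\|_2^2-2^{1-n}$. These norms are at
most $1$, so they converge. For $j>n$, \eqref{eq:hilbert} also gives
\[
  \|\Phi_j-\Phi_n\|_2^2
  =\|\Phi_j\|_2^2-\|\Phi_n\|_2^2-2\sum_{i=n}^{j-1}\langle v_i,\Phi_n\rangle
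  \leq\|\Phi_j\|_2^2-\|\Phi_n\|_2^2+2^{2-n}.
\]
Hence $\Phi_n$ converges in $L^2$ to some $\Phi$, and $\|v_n\|_2\to0$. Since
$\eta_n\beta_n(\Phi_n)\to\beta(\Phi)$ in $L^2$, the second part of~\eqref{eq:hilbert} forces
$\beta(\Phi)=0$. In other words, $\Phi\in\{0,1\}$ almost everywhere.

Choose a subsequence $\Phi_{n_i}$ that converges almost everywhere, and let
\[
  \tau(S)=\limsup_{i\to\infty}\int_0^1\big(1-\Phi_{n_i}(t,S)\big)\,dt.
\]
This function is Borel and invariant. As each $\Phi_n(\cdot,S)$ is increasing, we have, for
almost all $S$,
\begin{equation}\label{eq:step}
  \Phi_{n_i}(t,S)\to0\ \text{ for all }t<\tau(S),\qquad
  \Phi_{n_i}(t,S)\to1\ \text{ for all }t>\tau(S).
\end{equation}
Summing~\eqref{eq:ends} gives $\E_{\theta_0}\Phi_n(1/j,S)\leq2/j$. By~\eqref{eq:step} and
Fatou's lemma, $\Prob_{\theta_0}(\tau=0)\leq2/j$ for all $j$. The same argument applied to
$1-\Phi_n(1-1/j,S)$ bounds $\Prob_{\theta_0}(\tau=1)$. The invariant set $\{\tau\in\{0,1\}\}$ is
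therefore null, and we redefine $\tau=1/2$ on it.

\medskip\noindent\emph{Step 5: the limit of $T_n$.}
Fix $s$. Let $S$ satisfy~\eqref{eq:step}, and suppose that $H(d,S,s)>t>\tau(S)$. For large $i$,
we have $T_{n_i}(d,S,s)\geq\Phi_{n_i}(t,S)$, which tends to $1$. Similarly,
$T_{n_i}(d,S,s)\to0$ if $H(d,S,s)<\tau(S)$. The remaining values of $d$ form a null set, as there
is one on each ray. Hence $T_{n_i}(d,S,s)$ converges, for almost all $(d,S)$, to the indicator of
$d\notin K_s(S)$. By bounded convergence, the second item follows from the fact that
$T_{n_i}-T_1$ is centred, and the third follows by summing~\eqref{eq:mean}.
\end{proof}

\section{Exact p-values and confidence regions}\label{sec:main}

We now apply Theorem~\ref{thm:purification} to the test of Section~\ref{sec:bennett}. Exactness
and the shape of the regions are inherited directly. Unbiasedness needs more than a uniform bound
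on the change in power, because the power exceeds the level only by a quadratic amount near the
null hypothesis. The symmetry of the regions makes the change quadratic as well.

\begin{theorem}\label{thm:main}
Assume that $n_i>p$ for all $i$. There is an invariant Borel function
$\mathsf p\colon\R^m\times\cP\to[0,1]$ with the following properties.
\begin{enumerate}
\item For all means and covariance matrices, $\mathsf p(D-\delta,S)$ is uniformly distributed on
$[0,1]$.
\item For all $S$, the function $\mathsf p(\cdot,S)$ is continuous, and
$\{d:\mathsf p(d,S)\geq\alpha\}$ is a star body for every $\alpha\in(0,1)$.
\end{enumerate}
If an integer $\nu$ with $pq\leq\nu\leq\min_i\nu_i$ and a number $\eps_0\in(0,1/2)$ are given, then
$\mathsf p$ can be chosen to satisfy the following as well.
\begin{enumerate}\setcounter{enumi}{2}
\item For all $\alpha\in(0,1)$, the test that rejects $\delta=\delta_0$ when
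$\mathsf p(D-\delta_0,S)<\alpha$ has power greater than $\alpha$ whenever $\delta\neq\delta_0$.
\item For all $\alpha\in[\eps_0,1-\eps_0]$ and all parameters, this power is within $\eps_0$ of that
of the level-$\alpha$ Bennett--Anderson test with $\nu$ degrees of freedom.
\item If $\nu$ satisfies~\eqref{eq:sizes}, then all sets in the second item are convex.
\end{enumerate}
\end{theorem}
\begin{proof}
If no $\nu$ is given, let $\nu=\min_i\nu_i$. Let $G$ be defined by~\eqref{eq:G}, and let $H$, $\tau$
and $K_s$ be given by Theorem~\ref{thm:purification}. The choices of $\sigma$ and of the function
$\eps$ matter only for the third and fourth items. For $S\in\cS$, we define
\[
  \mathsf p(d,S)=\sup\{\alpha(s): H(d,S,s)\leq\tau(S)\},\qquad\sup\emptyset=0.
\]
On the invariant null set $\cP\setminus\cS$, we let $\mathsf p(d,S)=\exp(-d^\top\Gamma(S)^{-1}d)$,
whose superlevel sets are ellipsoids.

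For $S\in\cS$, the continuity and monotonicity of $H$ in $s$ give
\[
  \mathsf p(d,S)\geq\alpha(s)\iff H(d,S,s)\leq\tau(S),\qquad
  \mathsf p(d,S)>\alpha(s)\iff H(d,S,s)<\tau(S).
\]
Thus $\mathsf p$ is Borel, invariant and continuous in $d$, and its superlevel sets are the sets
$K_s(S)$. Moreover, $\Prob_\theta(\mathsf p(Z,S)<\alpha(s))=\E_\theta G(e^sZ,S)=\alpha(s)$ for all
$s$. With Lemmas~\ref{lem:start} and~\ref{lem:curved}, this proves the first, second and fifth items.

Now let $\nu\geq m$. Put $a=\delta-\delta_0$ and $r^2=a^\top\Gamma(\theta)^{-1}a$. By~(F3), the power
of the randomised test is
\[
  P_\sigma(s,r)=\E_\theta G(e^s(Z+a),S)=1-\E\,\psi(e^{2s}Q_r),\qquad
  Q_r=\chi^2_m(r^2)/\chi^2_{\nu-m+1}.
\]
The power of our test at level $\alpha(s)$ is $P_\sigma(s,r)+\E_\theta f(Z+a)$, where
\[
  f(d)=\Prob_\theta(d\notin K_s(S))-\E_\theta G(e^sd,S).
\]
The function $f$ is even, $|f|\leq\eps(s)$ almost everywhere, and $\E_\theta f(Z)=0$. The likelihood
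ratio of $Z+a$ with respect to $Z$ is $\exp(a^\top\Gamma(\theta)^{-1}Z-r^2/2)$. Therefore
\[
  \E_\theta f(Z+a)=\E_\theta\Big[f(Z)\Big(e^{-r^2/2}\cosh\big(a^\top\Gamma(\theta)^{-1}Z\big)-1\Big)\Big].
\]
The second factor has mean square $\cosh(r^2)-1$, which is at most $r^4$ when $r\leq1$. By the
Cauchy--Schwarz inequality for $r\leq1$, and trivially for $r>1$,
\begin{equation}\label{eq:change}
  |\E_\theta f(Z+a)|\leq\eps(s)\min(1,r^2).
\end{equation}

The function $y\mapsto1-\E\,\psi(e^{2s}y/\chi^2_{\nu-m+1})$ is strictly increasing. Its means $u_j(s)$
under the laws $\chi^2_{m+2j}$ are thus strictly increasing in $j$. They are continuous in $s$, and
$u_0(s)=\alpha(s)$. The Poisson mixture in~(F3) gives
\[
  P_\sigma(s,r)-\alpha(s)\geq(1-e^{-r^2/2})\big(u_1(s)-u_0(s)\big)
  \geq\tfrac13\min(1,r^2)\big(u_1(s)-u_0(s)\big).
\]
We choose $\eps(s)=\min\{\eps_0/2,\,(u_1(s)-u_0(s))/4\}$. The third item then follows
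from~\eqref{eq:change}, whatever the value of $\sigma$.

It remains to choose $\sigma$. Let $P_0(s,r)=\Prob(e^{2s}Q_r\geq1)$. The level-$\alpha$
Bennett--Anderson test has power $P_0(s',r)$, where $P_0(s',0)=\alpha$. The density of
$\log\chi^2_{\nu-m+1}$ is bounded by some constant $C$, and so is that of $\log Q_r$ for every $r$.
Hence $P_0$ is $2C$-Lipschitz in $s$, and
\[
  \sup_{s,r}|P_\sigma(s,r)-P_0(s,r)|\leq C\int_{-\infty}^0\big(1-\psi(e^x)\big)\,dx.
\]
The right-hand side tends to $0$ with $\sigma$, by dominated convergence. Let $s$ satisfy
$P_\sigma(s,0)=\alpha$. Since $P_0(\cdot,0)$ is a homeomorphism from $\R$ to $(0,1)$, we have
$s-s'\to0$ as $\sigma\to0$, uniformly in $\alpha\in[\eps_0,1-\eps_0]$. For small $\sigma$, it follows
that $|P_\sigma(s,r)-P_0(s',r)|\leq\eps_0/2$ for all such $\alpha$ and all $r$. Together
with~\eqref{eq:change}, this proves the fourth item.
\end{proof}

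Condition~\eqref{eq:sizes} holds with $\nu=n-1$ if all samples have the same size $n\geq kp+3$. It holds
with $\nu=\min_in_i-p-2$ if all $n_i\geq(k+1)p+4$. For two samples and $q=1$, the value
$\nu=\min(n_1,n_2)-1$ is always permitted in Theorem~\ref{thm:main}. We obtain the following answer to
the multivariate Behrens--Fisher problem.

\begin{corollary}
Let $n_1,n_2>p$. There are nested, non-randomised, affine-equivariant confidence regions for
$\mu_1-\mu_2$, one for each $\alpha\in(0,1)$, that depend only on $(\bar X_1-\bar X_2,S_1,S_2)$ and have
coverage probability exactly $1-\alpha$ for all $\mu_1$, $\mu_2$, $\Sigma_1$ and $\Sigma_2$. They are star
bodies translated to $\bar X_1-\bar X_2$, and the corresponding tests are strictly unbiased. They can also
be chosen convex if $n_1=n_2\geq2p+3$ or if $\min(n_1,n_2)\geq3p+4$.
\end{corollary}

\end{document}
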